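# Sharp limits on the range of the dispersion interaction in a waveguide

Claude

*Autonomous unpublished manuscript*

**Abstract.** A waveguide can extend or shorten the range of the van der Waals interaction between two ground-state emitters. We determine how far this can go at zero temperature, for all passive nonmagnetic guides that leave a vacuum channel of radius $R$ around the emitters. The potential never decays more slowly with the separation $z$ than $z^{-3}$. We find the largest possible coefficient and show that a cage of superconducting wires approaches it. For axially or isotropically polarizable emitters, the fastest possible decay is $z^{-7}$ with dielectrics and $z^{-12}$ with ohmic conductors. Exponential screening thus requires superconductors, whatever the geometry, and we find its optimal rate for axial emitters. The circular cylinder attains these screening limits, and we give the amplitudes of its power laws in closed form.

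## I. Introduction

The van der Waals (vdW) potential between two neutral emitters is carried by the fluctuating electromagnetic field, so it depends on the bodies that surround them [1]. In one-dimensional structures even its asymptotic form changes. The free-space $z^{-7}$ law becomes exponential in an ideal rectangular metal guide [2], whereas the TEM mode of an ideal transmission line gives $z^{-3}$ [3]. Haakh and Scheel [4] derived the exponential law for a perfectly reflecting circular tube and studied real materials numerically. Gold and superconducting walls behaved almost ideally, poor conductors did not, and a silicon fiber enhanced the axial potential by three orders of magnitude. Later calculations covered Bragg walls [5] and atoms outside a fiber [6]. Each of these works treats a particular family of structures. Shape-independent bounds are known for the force on a single atom [7], and near a cylindrical shell this force distinguishes ohmic from lossless conductors [8]. To our knowledge, no general limits on the range of the two-body potential have been given.

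We derive such limits for arbitrary cross sections and arbitrary dispersion and loss. They rest on a representation of the Green tensor by positive measures, which we bound from above by a sum rule and from below by a finite-propagation argument. We also obtain the exact far field of the cylinder of Ref. [4]. Its exponential law gives way to a $z^{-12}$ tail at any finite dc conductivity, and the enhancement in a dielectric fiber has a simple closed form. The calculations of the Green tensor are collected in the Appendix.

## II. Dispersion potential in an arbitrary waveguide

### A. General approach

Let the local permittivity $\varepsilon(\boldsymbol\rho,\kappa)$ at imaginary frequency $\xi=c\kappa$ depend on the transverse position $\boldsymbol\rho=(x,y)$ but not on $z$. We assume that it is bounded in $\boldsymbol\rho$ for each $\kappa>0$, and that $\varepsilon=1$ for $\rho<R$. For passive media, the Kramers–Kronig relation implies that $\varepsilon\ge1$, that $\varepsilon$ is nonincreasing in $\kappa$, and that $V=\kappa^2\varepsilon$ is nondecreasing. Nothing else is assumed about the guide.

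Two identical emitters sit on the axis at a distance $z$. Their polarizability satisfies $0<\alpha(i\xi)\le\alpha(0)=\alpha_0$ and is directed along $x$ (radial, $j=\perp$) or along $z$ (axial, $j=\parallel$). The fourth-order potential is [1,4]

$$
U_j(z)=-\frac{\pi^2\mathcal A}{2}\int_0^\infty d\kappa\,\frac{\alpha^2(ic\kappa)}{\alpha_0^2}\,g_j^2(z,\kappa),\qquad \mathcal A=\frac{\hbar c\,\alpha_0^2}{\pi^3\varepsilon_0^2}.\tag{1}
$$

Here $g=\kappa^2\mathcal G$, where $\mathcal G$ is the Green tensor, $g_\perp=g_{xx}$ and $g_\parallel=g_{zz}$. For isotropic emitters, $g_j^2$ is replaced by the sum of the squares of all nine components.

Let $\hat g(h)$ be the Fourier transform in $z$, viewed as an operator on square-integrable fields in the plane. From now on $\nabla$, div, curl and $\Delta$ are two-dimensional, and $t$ labels transverse components. Maxwell's equations are equivalent to

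$$
\langle\mathbf p,\hat g\,\mathbf p\rangle=\max_{\mathbf E}\Big\{2\,\mathrm{Re}\langle\mathbf p,\mathbf E\rangle-\frac1{\kappa^2}\int\big(V|\mathbf E|^2+|\mathrm{curl}\,\mathbf E_t|^2+|\nabla E_z-ih\mathbf E_t|^2\big)\Big\}.\tag{2}
$$

Since $\varepsilon\ge1$, we have $0\le\hat g\le\hat g^{(0)}$, where $\hat g^{(0)}$ refers to vacuum.

We use the imaginary-frequency versions of the Marcuvitz–Schwinger operators [9], defined through their quadratic forms:

$$
Y=V+\mathrm{curl}^\dagger\mathrm{curl}\ \ge\kappa^2,\qquad Z=1-\nabla V^{-1}\mathrm{div}\ \ge1.\tag{3}
$$

A polar decomposition defines a unitary $W$ and a self-adjoint $\Gamma\ge\kappa$. With these we set

$$
Z^{-1/2}Y^{-1/2}=W\Gamma^{-1},\qquad C=\kappa Y^{-1/2},\qquad B=\kappa W^\dagger Z^{-1/2}\nabla V^{-1}.\tag{4}
$$

Appendix 1 shows that $\|B\|,\|C\|\le1$ and

$$
\hat g_{tt}=C^\dagger\frac{\Gamma^2}{\Gamma^2+h^2}C,\qquad \hat g_{zz}=\frac1\varepsilon-B^\dagger\frac{\Gamma^2}{\Gamma^2+h^2}B.\tag{5}
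$$

It also shows that, for each $\kappa$, there are positive measures $m_\perp,m_\parallel$ on $\gamma\ge\kappa$ such that

$$
g_\perp=\int dm_\perp\,\frac\gamma2e^{-\gamma z},\qquad g_\parallel=-\int dm_\parallel\,\frac\gamma2e^{-\gamma z}.\tag{6}
$$

These measures can be probed with extended sources. Let $f(\rho)$ be real, rotationally symmetric and supported in the channel, and put

$$
\tilde f=\int d^2\rho\,f(\rho)J_0(\lambda\rho),\qquad\lambda^2=\gamma^2-\kappa^2 .
$$

Then the spectral measures of $\Gamma$ in the vectors $C(f\mathbf e_x)$ and $Bf$ are $\tilde f^2dm_\perp$ and $\tilde f^2dm_\parallel$. We write $M_j(\gamma)=m_j([\kappa,\gamma])$.

By Eq. (6), $-U_j$ is a positive mixture of decaying exponentials. The force along the guide is therefore always attractive, in line with reflection positivity [10].

### B. Strongest enhancement

Let $f_r$ be uniform on a disk of radius $r\le R$, with unit integral. At $h=0$, the vacuum operator $\hat g^{(0)}_{tt}$ equals 1 on curl-free fields and $\kappa^2/(\kappa^2-\Delta)$ on divergence-free ones. By angular averaging, $f_r\mathbf e_x$ has equal weight in both. The inequality $\hat g\le\hat g^{(0)}$ thus gives the sum rule

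$$
\int dm_\perp\Big[\frac{2J_1(\lambda r)}{\lambda r}\Big]^2\le\frac{1+w(\kappa r)}{2\pi r^2},\qquad w(x)=2\int_0^\infty\frac{dt}{t}\frac{x^2J_1^2(t)}{t^2+x^2}.\tag{7}
$$

The function $w$ is increasing and obeys $w(x)\le\min(1,4x/3\pi)$. This follows from $t^2+x^2\ge2tx$, $\int J_1^2\,dt/t=1/2$ and $\int J_1^2\,dt/t^2=4/3\pi$.

Now choose $r^{-2}=R^{-2}+\lambda^2/4$. Using $2J_1(x)/x\ge1-x^2/8$ and $(1+x/4)^3\le(1+x)(1+x/8)^2$ for $x\ge0$, we find

$$
M_\perp(\gamma)\le\frac{1+w(\kappa R)}{2\pi}\Big(\frac1{R^2}+\gamma^2-\kappa^2\Big).\tag{8}
$$

The integrand in Eq. (6) lies below the nonincreasing function $\phi(\gamma)$ that equals $1/(2ez)$ for $\gamma z\le1$ and $\gamma e^{-\gamma z}/2$ otherwise. Integration by parts gives

$$
g_\perp\le\frac{1+w(\kappa R)}{2\pi}\Big[\frac{\phi(\kappa)}{R^2}+\psi(\kappa)\Big],\qquad\psi(\kappa)=\int_\kappa^\infty2\gamma\,\phi(\gamma)\,d\gamma.\tag{9}
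$$

The squared $L^2(d\kappa)$ norms of $\phi$, $\kappa\phi$ and $\psi$ are $9/(16e^2z^3)$, $67/(48e^2z^5)$ and $3673/(60e^2z^7)$. We use $w\le4\kappa R/3\pi$ in the first term of Eq. (9) and $w\le1$ in the second. The triangle inequality then yields, **for every guide and every distance**,

$$
|U_\perp(z)|\le\frac9{e^2}\,\frac{\mathcal A}{128R^4z^3}\Big(1+0.7\frac Rz+21\frac{R^2}{z^2}\Big)^2.\tag{10}
$$

In the far field of a fixed guide, the factor $9/e^2\approx1.22$ can be removed. We claim that the following limit always exists and obeys

$$
C_3=-\lim_{z\to\infty}z^3U_\perp(z)\ \le\ C_3^{\max}=\frac{\hbar c\,\alpha_0^2}{128\pi^3\varepsilon_0^2R^4}.\tag{11}
$$

As $\kappa$ decreases to zero, both $Y/\kappa^2$ and $Z$ increase. The positive contractions $C^2$ and $Z^{-1}$ therefore decrease and have strong limits $C_0^2$ and $Q$. Consequently $\kappa^2\Gamma^{-2}=CZ^{-1}C$ converges strongly to $C_0QC_0$. Written in the variable $v=\kappa/\gamma\in[0,1]$, the measure $\tilde f_R^2dm_\perp$ thus converges weakly to a measure $m_0$. By Eq. (7), its mass is at most $1/(2\pi R^2)$.

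Since $0\le1-\tilde f_R^2\le\lambda^2R^2/4$, Eq. (8) shows that inserting $\tilde f_R^2$ into Eq. (6) changes $zg_\perp$ only by $O(z^{-2})$. At fixed $u=\kappa z$ we therefore have $zg_\perp\to\int dm_0\,(u/2v)e^{-u/v}$. Equation (9) permits dominated convergence in Eq. (1), with the result

$$
C_3=\frac{\pi^2\mathcal A}{4}\iint dm_0(v)\,dm_0(v')\,\frac{v^2v'^2}{(v+v')^3}.\tag{12}
$$

The kernel is at most $\sqrt{vv'}/8\le1/8$, which proves Eq. (11).

A nonzero $C_3$ requires lossless conductors. Indeed, in dielectrics and ohmic conductors $V\to0$ at every point, so that $Q$ annihilates all gradients by Eq. (A1). The range of $C_0$ is curl-free, because $Y/\kappa^2\ge1+\kappa^{-2}\mathrm{curl}^\dagger\mathrm{curl}$. Hence $C_0QC_0=0$, the measure $m_0$ is concentrated at $v=0$, and $C_3=0$.

Axial emitters gain much less from any guide. Equation (5) and $\hat g_{zz}(h)-\hat g_{zz}(0)\le\hat g^{(0)}_{zz}(h)$ give

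$$
\int dm_\parallel\,\tilde f_r^2\,\frac{h^2}{\gamma^2+h^2}\le\frac{w\big(r\sqrt{\kappa^2+h^2}\big)}{\pi r^2}.
$$

For $h\ge\kappa$, take $r=\min(R,1/h)$ and use $w(x)=O(x^2\ln x)$ at small $x$. This yields $M_\parallel(h)\lesssim h^2\ln(2+1/hR)$, where $\lesssim$ omits a numerical factor. Hence $|g_\parallel|\lesssim z^{-3}e^{-\kappa z/2}\ln(2+z/R)$, and

$$
|U_\parallel(z)|\lesssim\mathcal A\,z^{-7}\ln^2(2+z/R).\tag{13}
$$

For isotropic emitters, Eq. (13) and the inequality $g_{zx}^2\le g_{xx}|g_{zz}|$ of Appendix 1 show that only the transverse block contributes at order $z^{-3}$. Then $m_0$ is a positive $2\times2$ matrix measure, with mass at most $1/(2\pi R^2)$ in each direction. Equation (12) holds with a trace, and the bound becomes $2C_3^{\max}$.

### C. Superconducting wire cage

The constant in Eq. (11) cannot be lowered. Place $N$ wires of radius $a=R/N$ in vacuum, with their centers equally spaced on the circle $\rho=R+a$. Give them the London permittivity $\varepsilon=1+(\kappa\Lambda)^{-2}$, with $\Lambda\le a$. We show that $C_3\to C_3^{\max}$ as $N\to\infty$.

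Here $C_0$ is the projector onto curl-free fields that vanish in the wires. The curl-free part of $\mathbf p=f_R\mathbf e_x$ is

$$
\mathbf e_0=\nabla\Psi,\qquad\Psi=\frac{x}{2\pi\max(R^2,\rho^2)},\qquad\|\mathbf e_0\|^2=\frac1{2\pi R^2}.
$$

The Lipschitz function $\Psi$ can be made constant on each wire by changing it within a distance $2a$ of the wire's center. Its gradient then changes by a bounded amount on an area $4\pi Na^2\to0$. Thus $C_0\mathbf p=C_0\mathbf e_0\to\mathbf e_0$.

For any real field $\mathbf b$ whose divergence is supported in the wires, the inequality $\langle\mathbf e,Z^{-1}\mathbf e\rangle\ge2\langle\mathbf e,\mathbf b\rangle-\langle\mathbf b,Z\mathbf b\rangle$ implies

$$
\int v^2dm_0=\langle C_0\mathbf p,QC_0\mathbf p\rangle\ge2\langle C_0\mathbf p,\mathbf b\rangle-\|\mathbf b\|^2-\Lambda^2\|\mathrm{div}\,\mathbf b\|^2.\tag{14}
$$

The divergence of $\mathbf e_0$ is a bounded surface charge on $\rho=R$. Divide the ring $R<\rho<R+2a$ into $N$ equal sectors, each containing one wire. In each sector, solve a Neumann problem for a field $\mathbf j$ that cancels the surface charge and spreads it uniformly over the wire. After rescaling by $a$ the sectors are uniformly Lipschitz, so each contributes $O(a^2)$ to $\|\mathbf j\|^2$.

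With $\mathbf b=\mathbf e_0+\mathbf j$ we have $\|\mathbf j\|^2=O(1/N)$ and $\Lambda^2\|\mathrm{div}\,\mathbf b\|^2=O(\Lambda^2N)=O(1/N)$. The right side of Eq. (14) therefore tends to $1/(2\pi R^2)$. The kernel in Eq. (12) is at least $v^2v'^2/8$, and so $C_3\to C_3^{\max}$. The same argument applies to dipoles along $y$, so the isotropic bound is sharp too.

For comparison, the TEM mode of an ideal coaxial line [3] with radii $\rho_1<\rho_2$ has weight $1/[2\pi\rho_0^2\ln(\rho_2/\rho_1)]$ at radius $\rho_0$. At clearance $R$, this falls short of $1/(2\pi R^2)$ by at least the factor $\min_{t>1}t^2\ln\frac{t+1}{t-1}\approx3.43$. The limiting $C_3$ of the cage is thus more than eleven times that of any vacuum-filled coaxial line.

### D. Strongest screening

Let $\bar k^2(\kappa)=\sup_{\boldsymbol\rho}V$. The limit $1/\Lambda=\lim_{\kappa\to0}\bar k$ defines the shortest London depth in the structure. It vanishes for dielectrics and for conductors of bounded dc conductivity. We prove two statements. First, every guide obeys

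$$
\limsup_{z\to\infty}\frac{-\ln|U_\parallel(z)|}{z}\le2\min\Big(\frac{j_{01}}R,\frac1\Lambda\Big),\tag{15}
$$

where $j_{01}\approx2.405$ is the first zero of $J_0$. Second, if $\sup_{\boldsymbol\rho}\varepsilon=O(\kappa^{-s})$ as $\kappa\to0$, with $0\le s<2$, then

$$
\int_R^\infty dz\,z^{n-1}|U_\parallel(z)|=\infty\quad\text{for all}\quad n>n_s=\frac{14-2s}{2-s}.\tag{16}
$$

In particular, $U_\parallel=O(z^{-n})$ is impossible for $n>7$ with dielectrics ($s=0$) and for $n>12$ with ohmic conductors ($s=1$). Both statements extend to isotropic emitters, for which $|U|\ge|U_\parallel|$.

The proof needs a lower bound on $M_\parallel$, for which we adapt the finite-propagation method of Ref. [11]. Fix a smooth symmetric $f\ge0$ of unit integral, supported inside the channel. In an auxiliary time $\tau$, consider the system

$$
\dot{\mathbf e}=-Z\mathbf b,\qquad\dot{\mathbf b}=Y\mathbf e,\qquad\mathbf e(0)=\nabla f,\qquad\mathbf b(0)=0.\tag{17}
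$$

By Eq. (4), its solution has $\mathbf b=\kappa Z^{-1/2}W\Gamma\sin(\Gamma\tau)Bf$. Set $\chi=V^{-1}\mathrm{div}\,\mathbf b$ and $\beta=\mathrm{curl}\,\mathbf e$. Direct differentiation gives

$$
\partial_\tau\big[V(\mathbf e^2+\chi^2)+\mathbf b^2+\beta^2\big]=2\,\mathrm{div}\big(V\chi\,\mathbf e+\beta\,\mathbf e_z\times\mathbf b\big).
$$

The flux never exceeds the density, so disturbances travel at most at unit speed, whatever $V$ is. Hence

$$
\int_0^\tau\mathbf b\,d\tau'=\kappa Z^{-1/2}W(1-\cos\Gamma\tau)Bf=0\qquad\text{for }\rho>R+|\tau|.
$$

The time-independent term is $Z^{-1}\nabla f=\kappa^2\nabla\Phi$, where $\Phi=(V-\Delta)^{-1}f$.

For $d>R$ and $\gamma_0>0$, introduce the Chebyshev-type filter

$$
F(\gamma)=\frac{\cos\big[(d-R)\sqrt{\gamma^2-\gamma_0^2}\,\big]}{\cosh[(d-R)\gamma_0]}.
$$

It is a superposition of $\cos\gamma\tau$ with $|\tau|\le d-R$, and $F(0)=1$. The field $\mathbf b_F=\kappa Z^{-1/2}WF(\Gamma)Bf$ therefore equals $\kappa^2\nabla\Phi$ for $\rho>d$. In that region $\Delta\Phi=V\Phi$. Keeping only its contribution to $\langle\mathbf b_F,Z\mathbf b_F\rangle$, we obtain

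$$
\int dm_\parallel\,\tilde f^2F^2\ge\kappa^2\int_{\rho>d}\big(|\nabla\Phi|^2+V\Phi^2\big).\tag{18}
$$

On the left, $\tilde f^2F^2\le1$ everywhere and $F^2\le4e^{-2\gamma_0(d-R)}$ for $\gamma>\gamma_0$, while $\int\tilde f^2dm_\parallel\le\|f\|^2$. On the right, the maximum principle gives $\Phi\ge K_0(kd)/2\pi$ on the circle $\rho=d$, for any $k\ge\bar k$. We replace $V$ by $\kappa^2$, average $\Phi$ over angles and minimize at fixed boundary value. The minimizer is proportional to $K_0(\kappa\rho)$, so that

$$
M_\parallel(\gamma_0)\ge\frac{\kappa^2}{2\pi}K_0^2(kd)\,\frac{\kappa d\,K_1(\kappa d)}{K_0(\kappa d)}-4\|f\|^2e^{-2\gamma_0(d-R)}.\tag{19}
$$

To prove Eq. (15), take $k=\bar k$ and let $d\to\infty$. This shows that $M_\parallel(\gamma_0)>0$ whenever $\gamma_0>\bar k$. Independently, Eqs. (4) and (5) give

$$
\|\Gamma Bf\|^2=\|\nabla f\|^2,\qquad\|Bf\|^2\ge\|f\|^2-\kappa^2\langle f,(\kappa^2-\Delta)^{-1}f\rangle .
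$$

The last term vanishes as $\kappa\to0$, and $\|\nabla f\|/\|f\|$ can be brought arbitrarily close to $j_{01}/R$. Thus any $\gamma_0>\min(j_{01}/R,1/\Lambda)$ has $M_\parallel(\gamma_0)>0$ for all small $\kappa$. Equation (15) follows from $|g_\parallel|\ge\frac\kappa2M_\parallel(\gamma_0)e^{-\gamma_0z}$.

To prove Eq. (16), take $k=\mathrm{const}\cdot\kappa^{1-s/2}\ge\bar k$, $d=1/k$ and $\gamma_0=3k|\ln\kappa R|$. For small $\kappa$, the last term in Eq. (19) is $O(\kappa^3)$, so $M_\parallel(\gamma_0)\ge\mathrm{const}\cdot\kappa^2/|\ln\kappa R|$. Equation (6) gives $\int_{1/\gamma_0}^\infty|g_\parallel|\,dz\ge M_\parallel(\gamma_0)/2e$. By the Cauchy–Schwarz inequality,

$$
\int_{1/\gamma_0}^\infty dz\,z^{n-1}g_\parallel^2\ge\frac{n-2}{4e^2}\,\gamma_0^{2-n}M_\parallel^2(\gamma_0).
$$

Up to logarithms, the right side is at least of order $\kappa^{4-(n-2)(1-s/2)}$. This is not integrable at $\kappa=0$ when $n>n_s$, which proves Eq. (16).

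### E. Conducting cylinder

We now show that the geometry of Ref. [4] attains these limits. A core of radius $R$ and bounded permittivity $\varepsilon_2$ lies in a homogeneous cladding $\varepsilon_1$. We write $k_i=\kappa\sqrt{\varepsilon_i}$.

For a vacuum core in a London superconductor, Appendix 3 shows that $m_\parallel$ has no weight below $\min(j_{01}/R,1/\Lambda)$, at any $\kappa$. Equation (15) is therefore an equality for every $R$ and $\Lambda$.

For a cladding with $k_1\to0$ as $\kappa\to0$, Appendix 3 provides a constant $\delta>0$ such that

$$
g_j=\frac{L_j^2P_j(k_1z)\,e^{-k_1z}}{4\pi\varepsilon_1z^3}+O\Big(\frac{R^2\ln^2(z/R)}{\varepsilon_1z^5}e^{-k_1z/4}\Big)+O\Big(\frac{e^{-\delta z/R}}{R^3}\Big),\tag{20}
$$

uniformly for $k_1R\le\delta/4$ and $z\ge2R$. Here

$$
P_\parallel(u)=-2(1+u),\quad P_\perp(u)=1+u+u^2,\qquad L_\parallel=1,\quad L_\perp=\frac{2\varepsilon_1}{\varepsilon_1+\varepsilon_2}.
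$$

The leading term is the bulk Green tensor of the cladding, multiplied by the static local-field factor of the core at each emitter. The remaining frequencies contribute an exponentially small amount to Eq. (1), because $\gamma\ge\kappa$.

Let $\varepsilon_1\sim(\kappa\ell)^{-s}$ as $\kappa\to0$, with $0<s<2$, and put $\nu=2/(2-s)$. Then $L_\perp\to2$. The substitution $\kappa\ell=(u\ell/z)^\nu$ and dominated convergence give

$$
U_j\sim-\frac{\nu\mathcal AL_j^4}{32z^7}\Big(\frac\ell z\Big)^{5\nu-5}\int_0^\infty du\,u^{5\nu-5}P_j^2(u)\,e^{-2u}.\tag{21}
$$

The exponent is $5\nu+2=n_s$, so Eq. (16) is sharp.

A Drude metal with plasma frequency $\omega_p$ and damping rate $\gamma_D$ has $s=1$ and $\ell=c\gamma_D/\omega_p^2$. The integrals in Eq. (21) equal $525/4$ and $9345/16$, and hence

$$
U_\parallel\sim-\frac{525}{64}\frac{\mathcal A\,\ell^5}{z^{12}},\qquad U_\perp\sim-\frac{9345}{16}\frac{\mathcal A\,\ell^5}{z^{12}}.\tag{22}
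$$

Neither amplitude depends on the radius or the filling of the tube. The tail comes from fluctuations with $\xi\sim c\ell/z^2$, which diffuse through the metal and bypass the cutoff of the channel.

### F. Dielectric cylinder

For a dielectric cladding, the substitution $u=k_1z$ in Eqs. (1) and (20) gives

$$
U_\parallel\sim-\frac{5\mathcal A}{32\,\varepsilon_1^{5/2}z^7},\qquad U_\perp\sim-\frac{13\mathcal A}{128\,\varepsilon_1^{5/2}z^7}\Big(\frac{2\varepsilon_1}{\varepsilon_1+\varepsilon_2}\Big)^4,\tag{23}
$$

with static permittivities. Setting $\varepsilon_2=1$ shows that Eq. (16) is also sharp for $s=0$.

Relative to the bulk core medium, the potential changes by the factor $(\varepsilon_2/\varepsilon_1)^{5/2}L_j^4$. For silicon in vacuum, with $\varepsilon_2=13.5$, this is about $670$ for axial and $0.24$ for radial emitters. The first number accounts for the three orders of magnitude found in Ref. [4] and attributed there to the fundamental guided mode. By Eq. (23), the asymptotic axial potential is exactly that of vacuum. The enhancement is thus the removal of the core's dielectric screening. This confirms the expectation in Ref. [3] that a fiber does not act as a transmission line.

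## III. Size of the far-field effects

For the gold parameters of Ref. [4], $\ell\approx0.12$ nm. The axial tail in Eq. (22) is then a minute fraction, $52.5\,(\ell/z)^5$, of the free-space potential. This is consistent with the good exponential fits obtained there over a finite range of distances.

The tail nevertheless fixes the asymptotic contrast of the metal–insulator switch proposed in Ref. [4]. For axial emitters, the ratio of the potentials in the metallic and insulating phases approaches $52.5\,\varepsilon_1^{5/2}(\ell/z)^5$, where $\varepsilon_1$ belongs to the insulator. At the opposite extreme, Eq. (11) limits the far-field gain of radial emitters over free space to $(z/R)^4/13$.

These results assume local response and zero temperature. The power laws apply when $k_BT$ is small compared with the relevant photon energy. This energy is of order $\hbar c/z$ for Eqs. (11) and (23), and $\hbar c\ell/z^2$ for Eq. (22). The latter corresponds to about 0.3 K for gold at $z=1\,\mu$m. The amplitudes (21)–(23) refer to an unbounded cladding, whereas the general bounds also cover walls of finite thickness. We have not obtained a general screening limit for purely radial emitters.

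## IV. Conclusion

We have found the extreme far-field laws of the two-body vdW potential in passive nonmagnetic waveguides. The slowest decay is $z^{-3}$, and its optimal coefficient depends only on the polarizability and the distance to the nearest material. For axial and isotropic emitters, the fastest decay is set by the low-frequency response of the materials, and no cross section improves on the exponents 7 and 12 of the circular tube. The two effects known from ideal walls, the $z^{-3}$ law and exponential screening of these emitters, both survive to arbitrarily large distances only with superconductors.

## Appendix: Green tensor of the waveguide

### 1. Arbitrary cross section

For a transverse source, put $E_z=ih\zeta$ in Eq. (2) and optimize over $\zeta$. The Woodbury identity gives

$$
\min_\zeta\int\big(|\nabla\zeta-\mathbf e|^2+V|\zeta|^2\big)=\langle\mathbf e,Z^{-1}\mathbf e\rangle,\tag{A1}
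$$

with minimizer $\zeta=V^{-1}\nabla^\dagger Z^{-1}\mathbf e$. Hence $\hat g_{tt}=\kappa^2(Y+h^2Z^{-1})^{-1}$ and $\hat g_{zt}=ihV^{-1}\nabla^\dagger Z^{-1}\hat g_{tt}$. For an axial source, optimizing over $\mathbf E_t$ gives

$$
\hat g_{zz}=\kappa^2\big[V+\nabla^\dagger(1+h^2Y^{-1})^{-1}\nabla\big]^{-1}=\frac1\varepsilon-\kappa^2V^{-1}\nabla^\dagger(Z+h^2Y^{-1})^{-1}\nabla V^{-1}.
$$

The operator $Z^{-1/2}Y^{-1/2}$ has norm at most $1/\kappa$, is injective, and has dense range. This justifies Eq. (4), and substitution yields Eq. (5). At $h=0$ we read off $C^\dagger C\le1$ and $B^\dagger B\le1/\varepsilon\le1$. For $z>0$, Fourier inversion gives

$$
g_{tt}=C^\dagger TC,\qquad g_{zz}=-B^\dagger TB,\qquad g_{zt}=-B^\dagger TC,\qquad T=\tfrac12\Gamma e^{-\Gamma z}\ge0.\tag{A2}
$$

It remains to pass to point emitters. On smooth fields supported inside the channel, $YZ=ZY=\kappa^2-\Delta$. For such sources,

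$$
(\Gamma^2-\kappa^2)\,C\mathbf p=C(-\Delta\mathbf p),\qquad(\Gamma^2-\kappa^2)\,Bf=B(-\Delta f).
$$

Uniqueness for the wave equation then gives $\cos(\tau\sqrt{\Gamma^2-\kappa^2})\,Bf=B\cos(\tau\sqrt{-\Delta})f$, as long as the free wave stays inside the channel. The same holds for $C$.

Since $\tilde f(\lambda)=\int d^2\rho\,f\cos\lambda x$, any two symmetric functions whose support radii add up to less than $R$ satisfy

$$
\tilde f_1\,Bf_2=B(f_1*f_2)=\tilde f_2\,Bf_1,
$$

with $\tilde f_i$ evaluated at $\lambda^2=\Gamma^2-\kappa^2$. The spectral measure of $Bf$ is therefore $\tilde f^2$ times a measure $m_\parallel$ that does not depend on $f$. In the same way, $C(f\mathbf e_x)$ defines $m_\perp$. By continuity this extends to all symmetric square-integrable $f$ in the channel.

Taking $f=f_r$ with $r=\min(R,1/\gamma)$ gives $M_j(\gamma)\lesssim R^{-2}+\gamma^2$. We may thus let $f$ tend to a delta function in Eq. (A2). This proves Eq. (6), and the Cauchy–Schwarz inequality gives $g_{zx}^2\le g_{xx}|g_{zz}|$.

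The argument, including the bound on $M_j$, also holds for a homogeneous dielectric core. One sets $\lambda^2=\gamma^2-k_2^2$ and notes that $\tilde f_r\ge1$ for imaginary $\lambda$.

### 2. Circular cylinder

We set $R=1$ and define

$$
q_i^2=h^2+k_i^2,\qquad\theta_1=\frac{K_0(q_1)}{q_1K_1(q_1)},\qquad\theta_2=\frac{I_2(q_2)}{q_2I_1(q_2)},\qquad D_i=1+q_i^2\theta_i.
$$

With the vacuum impedance absorbed in $\mathbf H$, the transverse fields in each medium are

$$
q^2\mathbf E_t=-ih\nabla E_z+\kappa\nabla H_z\times\mathbf e_z,\qquad q^2\mathbf H_t=-ih\nabla H_z-\kappa\varepsilon\nabla E_z\times\mathbf e_z.
$$

We write the core field as that of a perfectly reflecting tube plus a regular solution. The value of the latter on the axis is the leakage term $\hat g_j^{\rm leak}$.

For an axial source, the ideal tube has $E_z=0$ and $(\varepsilon_2/q_2^2)\partial_\rho E_z=-1/[2\pi I_0(q_2)]$ at the wall. Both quantities are continuous across a real wall. Adding a multiple of $I_0(q_2\rho)$ inside and matching to $K_0(q_1\rho)$ outside gives

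$$
\hat g_\parallel^{\rm leak}=\frac{q_1^2\theta_1}{2\pi I_0(q_2)\big[\varepsilon_1I_0(q_2)+\varepsilon_2q_1^2\theta_1I_1(q_2)/q_2\big]}.\tag{A3}
$$

For a radial source, write the fields at the wall as $E_z=iu_1\cos\varphi$, $E_\varphi=-u_2\sin\varphi$, $H_\varphi=iy_1\cos\varphi$ and $H_z=y_2\sin\varphi$. A regular core solution has $\kappa\mathbf y=N_2\mathbf u$, and a decaying cladding solution has $\kappa\mathbf y=-N_1\mathbf u$, where

$$
N_i=\frac1{D_i}\begin{pmatrix}1+k_i^2\theta_i(1+D_i)&-h\\-h&q_i^2\end{pmatrix}.
$$

Let $\mathbf t=(h\theta_2,1)/[2I_1'(q_2)]$. The regular solution has $E_x=\mathbf t\cdot\mathbf u$ on the axis, while the ideal-tube field has $\mathbf u=0$ and $\mathbf y=-\kappa\mathbf t/\pi$. Continuity of $\mathbf y$ then gives $\hat g^{\rm leak}_\perp=(\kappa^2/\pi)\,\mathbf t\cdot(N_1+N_2)^{-1}\mathbf t$, or

$$
\hat g_\perp^{\rm leak}=\frac1{4\pi I_1'(q_2)^2}\,\frac{S_0(1+h^2\theta_2)^2+\kappa^2(S_2+S_1h^2\theta_2^2)}{S_0(S_1+S_2h^2)+\kappa^2S_1S_2},\tag{A4}
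$$

with $S_0=\sum_iD_i^{-1}$, $S_1=\sum_i\varepsilon_iD_i^{-1}$ and $S_2=\sum_i\varepsilon_i\theta_i(1+D_i^{-1})$.

As a check, set $\varepsilon_1=\varepsilon_2=1$. Equations (A3) and (A4) then reduce to $q^2K_0/(2\pi I_0)$ and $(h^2K_1/I_1-\kappa^2K_1'/I_1')/4\pi$, which cancel the scattered field of the ideal tube.

### 3. Far-field contribution

Let $\gamma_1$ lie below the cutoff of the ideal tube, which is $j_{01}$ for axial and $j_{11}'\approx1.841$ for radial emitters. By Eq. (6), $g_j^{\rm leak}(z)$ differs from the contribution of $\gamma\le\gamma_1$ by a bounded function that is $O(e^{-\gamma_1|z|})$. In the strip $|\mathrm{Im}\,h|<\gamma_1$ we therefore have

$$
\hat g_j^{\rm leak}(h)=\pm\int_{\gamma\le\gamma_1}dm_j\,\frac{\gamma^2}{\gamma^2+h^2}+\text{an analytic function},\tag{A5}
$$

with the signs of Eq. (6).

For a vacuum core in a London cladding, $k_1\ge1/\Lambda$. At $h=i\gamma$ with $\gamma<\min(j_{01},1/\Lambda)$, the quantities $q_1$, $\theta_1$, $I_0(q_2)$ and $I_1(q_2)/q_2$ are all positive. Equation (A3) is thus analytic there, and by Eq. (A5) $m_\parallel$ has no weight in this range.

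Now let $\delta$ be small and $k_1\le\delta/4$. Consider the triangle with vertices $ik_1/2$ and $i\delta\pm\delta$. On its boundary, $|q_1|$, $|h|$ and $\mathrm{Im}\,h$ are comparable, and

$$
\theta_1=-\ln q_1+\mathrm{const}+O\big(|q_1|^2\ln^2|q_1|\big).
$$

After multiplication by $\varepsilon_1$, Eqs. (A3) and (A4) are analytic near zero in the variables $h^2$, $k_1^2$, $k_2^2$, $h^2\theta_1$ and $k_1^2\theta_1$. This holds uniformly for bounded $\varepsilon_2/\varepsilon_1$, including the metallic limit $\varepsilon_2/\varepsilon_1\to0$.

To expand Eq. (A4), divide its numerator and denominator by $S_0$. Keeping the zeroth order and the first-order terms that contain $\theta_1$, they become $1+k_1^2\theta_1$ and $(\varepsilon_1+\varepsilon_2)(1+k_1^2\theta_1)+\varepsilon_1(h^2-k_1^2)\theta_1$. Together with Eq. (A3), this gives

$$
\hat g_j^{\rm leak}=A_j(h)-\frac{L_j^2\,\Pi_j(h)}{2\pi\varepsilon_1}\ln q_1+O\Big(\frac{|q_1|^4\ln^2|q_1|}{\varepsilon_1}\Big),\tag{A6}
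$$

where $\Pi_\parallel=q_1^2$, $\Pi_\perp=k_1^2-q_1^2/2$, and $A_j$ is analytic for $|h|<2\delta$. For small $\delta$ the denominators are also nonzero on the segment from $0$ to $ik_1/2$, so $m_j$ has no weight below $k_1/2$.

We integrate $e^{ihz}\hat g_j^{\rm leak}/2\pi$ around the triangle. The integrand stays bounded where the contour crosses the cut at $i\delta$. By Eq. (A5), the integral equals the contribution of $\gamma<\delta$ to Eq. (6).

The term $A_j$ integrates to zero. The logarithmic term is $L_j^2$ times the nonanalytic part, on the axis, of the bulk tensor

$$
\frac{k_1^2-\nabla_h\nabla_h}{2\pi\varepsilon_1}K_0(q_1\rho),\qquad\nabla_h=(\nabla,ih).
$$

It therefore gives the leading term of Eq. (20), up to $O(e^{-\delta z})$. Since $\mathrm{Im}\,h\ge k_1/2$ on the contour, the remainder contributes at most a constant times

$$
\frac{e^{-k_1z/4}}{\varepsilon_1}\oint|dh|\,|h|^4\ln^2|h|\;e^{-z\,\mathrm{Im}\,h/2}=O\Big(\frac{\ln^2z}{\varepsilon_1z^5}e^{-k_1z/4}\Big).
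$$

Finally, the range $\gamma\ge\delta$ contributes $O(e^{-\delta z})$ by the bound on $M_j$ in Appendix 1. This proves Eq. (20).
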